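\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\frB}{{\mathfrak B}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ol}{\overline}

\begin{document}

\title{\bf Optimal nodes for the Nevanlinna--Pick algorithm: Wall rational functions give
near-best uniform approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Nevanlinna--Pick algorithm, run with suitable nodes, approximates
essentially as well as arbitrary rational functions. Every Schur function of norm less than
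one has a Wall approximant of degree at most $2n$ whose uniform pseudohyperbolic error is
within an absolute constant of the best rational approximation of degree $n$. No smoothness
is assumed and no logarithmic factor appears. For the error in the mean, optimal nodes are
read off from a Hankel operator. A greedy rule, which picks one node at a time, attains
every algebraic rate in the mean that any choice of nodes can attain. Finally, for a non
inner function which is analytic and unimodular on an arc, no choice of nodes gives
convergence on the circle.
\end{abstract}

\noindent{\it (2020) AMS Mathematics Subject Classification}: 41A20, 30E05, 42C05, 47B35.

\section{Introduction} \label{INT}

The Nevanlinna--Pick algorithm takes a Schur function $f$, that is, an analytic function
bounded by one in the unit disk $\D$, together with nodes $\alpha_1,\alpha_2,\dots$ in
$\D$, and expands $f$ in a continued fraction. Nj{\aa}stad and Vel\'azquez \cite{NV}
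identified its even approximants $f^{(n)}$ as quotients of Wall rational functions, and
tied them to the orthogonal rational functions of \cite{BGHN}. The Wall approximant
$f^{(n)}$ has degree less than $n$, interpolates $f$ at the first $n$ nodes, and is again a
Schur function. This last property makes the algorithm useful in the modelling of passive
systems, where the error that matters is the one on the unit circle $\T$.

Inside the disk, the approximants converge as soon as $\sum(1-|\alpha_n|)=\infty$.
Convergence on $\T$ is harder. For the classical algorithm, with all the nodes at the
origin, it was studied by Nj{\aa}stad \cite{Nj} and Khrushchev \cite{Kh}. Baratchart,
Kupin, Lunot and Olivi \cite{BKLO} extended part of Khrushchev's theory to nodes which
approach $\T$, under regularity assumptions. In all these works the nodes are given. The
authors of \cite{BKLO} describe as ``perhaps the most important issue'' one that they leave
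untouched: how to choose the nodes so as to obtain the best rate of convergence. That is
our subject.

The natural benchmark is best rational approximation, and there are two reasons to doubt
that the algorithm can reach it. First, a Wall approximant is determined by its nodes, so
only about half of the parameters of a rational function are at our disposal. Second, for
small $f$ the algorithm is close to a linear projection, and the uniform norms of these
projections are unbounded. With all the nodes at the origin they are the partial sums of
the Taylor series.

We show that the benchmark is reached nevertheless. Let
$$
\rho(a,b)=\left|\frac{a-b}{1-\ol ba}\right|, \qquad
\rho_\infty(f,g)=\mathop{\rm ess\,sup}_{\T}\rho(f,g).
$$
For a Schur function with $\|f\|_\infty<1$ we compare
$$
\begin{array}{l}
E_n(f)=\inf\{\rho_\infty(f,r): r\in H^\infty \text{ rational},\ \deg r\le n,\
\|r\|_\infty<1\},
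\medskip\\
W_n(f)=\inf\{\rho_\infty(f,f^{(N)}): N\le n+1,\ \alpha_1,\dots,\alpha_N\in\D\}.
\end{array}
$$
Clearly $E_n\le W_n$. Our main result, Theorem \ref{MAIN}, gives an absolute constant $C$
such that
\begin{equation} \label{WE}
W_{n+k}(f)\le C\left(1+\frac nk\right)E_n(f), \qquad n\ge0,\quad k\ge1.
\end{equation}
In particular $W_{2n}\le2CE_n$. Algebraic, root-exponential and geometric rates of best
rational approximation are therefore all rates of the Nevanlinna--Pick algorithm, the last
two with the same constant in the exponent.

The paper contains:

\begin{itemize}
\item The properties of an entropy function which measures the error of the algorithm in
the mean (Section \ref{ENT}).
\item The determination of nodes which are optimal in the mean, by means of a Hankel
operator (Section \ref{HAN}).
\item The proof of (\ref{WE}), with versions for a single sequence of nodes and for
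orthogonal rational functions (Section \ref{NB}).
\item A greedy choice of nodes which attains all the algebraic rates in the mean (Section
\ref{GR}).
\item An obstruction which shows that (\ref{WE}) has no Euclidean analogue valid for all
Schur functions (Section \ref{GAP}).
\end{itemize}

The proof of (\ref{WE}) has two steps. The first $n$ nodes make the mean oscillation of the
error small, and it stays small whatever nodes are added. For any $k$ further nodes, the
error is then uniformly close to a function of variation $O((n+k)E_n)$, so it can have only
a few high peaks. Borsuk's theorem, applied on the sphere of Blaschke products of degree at
most $k$, yields nodes for which it has none.

Several ingredients are borrowed. The entropy function is that of Bessonov and Denisov
\cite{BD}. That the classical Schur algorithm shifts a Hankel operator is familiar from
scattering theory \cite{GKPY}, and a related identity with Blaschke products is in
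\cite{Bo}. We use the theorem of Adamyan, Arov and Krein \cite{AAK} and a device of Helson
and Szeg\H{o} \cite{HS}. Borsuk's theorem was first combined with Blaschke products, to our
knowledge, by Fisher and Micchelli \cite{FM}. The greedy estimate follows the pattern of
submodular maximization \cite{NWF}; for greedy nodes in the linear setting see \cite{QW}.
The closest earlier work that we know comes from systems theory. The role of the zeros of
$1-|r|^2$ appears in \cite{BGL,An}, and balanced stochastic truncation has a uniform error
bound in terms of a sum of Hankel singular values \cite{Gr}. None of these gives a
near-best estimate for the Nevanlinna--Pick algorithm.

The $k$ additional nodes in (\ref{WE}) come from a topological argument and are not
explicit. The nodes of Sections \ref{HAN} and \ref{GR} are explicit, but they control the
uniform error only up to a logarithm, and only for H\"older continuous functions.

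\section{Iterates and entropy} \label{ENT}

We work in the disk. The Cayley transform carries the results to the half plane. We write
$m$ for the normalized Lebesgue measure on $\T$, $P_z(t)=(1-|z|^2)/|t-z|^2$ for the Poisson
kernel and $\frB$ for the set of Schur functions. Three subsets
$\frB_\infty\subset\frB_1\subset\frB_{\log}$ will appear. They are defined respectively by
$$
\frac1{1-|f|^2}\in L^\infty, \qquad \frac1{1-|f|^2}\in L^1, \qquad
\log\frac1{1-|f|^2}\in L^1 \qquad\text{on }\T.
$$
Thus $\frB_\infty$ is the open unit ball of $H^\infty$.

Given nodes $\alpha_n\in\D$, put $\zeta_\alpha(z)=(z-\alpha)/(1-\ol\alpha z)$,
$\zeta_n=\zeta_{\alpha_n}$ and $B_n=\zeta_1\cdots\zeta_n$. The iterates and parameters of
$f\in\frB$ are
\begin{equation} \label{NP}
f_0=f, \qquad \gamma_n=f_n(\alpha_{n+1}), \qquad
f_{n+1}=\frac1{\zeta_{n+1}}\,\frac{f_n-\gamma_n}{1-\ol\gamma_nf_n}.
\end{equation}
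In \cite{NV} the factors $\zeta_n$ carry unimodular constants, which affect neither $|f_n|$
nor the approximants. If $f$ is not inner the algorithm does not stop. The identity
\begin{equation} \label{RHO}
1-\rho(a,b)^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-\ol ba|^2}
\end{equation}
shows that the three classes above are preserved by (\ref{NP}).

Solving (\ref{NP}) for $f$ gives
$$
f=\frac{R_{n-1}+S^*_{n-1}\zeta_nf_n}{S_{n-1}+R^*_{n-1}\zeta_nf_n},
\qquad f^{(n)}=\frac{R_{n-1}}{S_{n-1}},
$$
where $R_n$, $S_n$ are the Wall rational functions \cite[Section 3]{NV}. The approximant
$f^{(n)}$ lies in $\frB_\infty$ and has degree at most $n-1$. At each point of $\T$ every
step of (\ref{NP}) acts as an automorphism of $\D$. The first $n$ steps send $f$ to $f_n$
and $f^{(n)}$ to $0$, hence
\begin{equation} \label{ERR}
\rho(f,f^{(n)})=|f_n| \qquad\text{a.e. on }\T.
\end{equation}

For $f\in\frB_{\log}$ we define the entropy function and its supremum by
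$$
K(f,z)=-\int\log\left(1-\rho(f,f(z))^2\right)P_z\,dm, \qquad
\kappa(f)=\sup_{z\in\D}K(f,z).
$$
They do not change when $f$ is composed with an automorphism of $\D$. By (\ref{RHO}),
\begin{equation} \label{K2}
K(f,z)=\log(1-|f(z)|^2)-\int\log(1-|f|^2)\,P_z\,dm.
\end{equation}
The function studied in \cite{BD} is $K(\zeta_0f,z)$, where $\zeta_0(z)=z$.

\begin{prop} \label{PROP-K}
Let $f\in\frB_{\log}$.
\begin{enumerate}
\item $K(f_n,\alpha_{n+1})=-\int\log\left(1-\rho(f,f^{(n+1)})^2\right)P_{\alpha_{n+1}}dm$.
\item $0\le K(f_{n+1},z)\le K(f_n,z)$ for all $z\in\D$.
\item $K(f_n,z)$ does not depend on the order of $\alpha_1,\dots,\alpha_n$.
\item $I(\alpha_1,\dots,\alpha_n)=\sum_{j=1}^nK(f_{j-1},\alpha_j)$ is a symmetric function
of the nodes.
\end{enumerate}
\end{prop}

\begin{proof}
Property 1 follows from (\ref{ERR}), because $|f_{n+1}|=\rho(f_n,\gamma_n)$ on $\T$. Since
$K(f_n,z)=K(\zeta_{n+1}f_{n+1},z)$, formula (\ref{K2}) gives
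\begin{equation} \label{DIF}
K(f_n,z)-K(f_{n+1},z)=\log\frac{1-|\zeta_{n+1}(z)f_{n+1}(z)|^2}{1-|f_{n+1}(z)|^2},
\end{equation}
which proves 2.

Property 3 is a consequence of the maximum entropy formula
\begin{equation} \label{MAXENT}
K(f_n,z)=\max\left\{\int\log\frac{1-|g|^2}{1-|f|^2}\,P_z\,dm :
g\in\frB,\ g-f\in B_n\zeta_zH^\infty\right\}.
\end{equation}
To prove it take $\alpha_{n+1}=z$. By induction on (\ref{NP}), the competing functions $g$
are those with parameters $\gamma_0,\dots,\gamma_n$, and their iterate $g_{n+1}$ is an
arbitrary element of $\frB$. On $\T$,
$$
1-|g|^2=(1-|g_{n+1}|^2)\prod_{j=0}^n
\frac{1-|\gamma_j|^2}{|1+\ol\gamma_j\zeta_{j+1}g_{j+1}|^2}.
$$
The functions $1+\ol\gamma_j\zeta_{j+1}g_{j+1}$ are invertible in $H^\infty$. Their values
at $z$ do not depend on $g$, because $g_n(z)=\gamma_n$ and $\zeta_{n+1}(z)=0$. So the
integral in (\ref{MAXENT}) equals
$$
\int\log\frac{1-|g_{n+1}|^2}{1-|f_{n+1}|^2}\,P_z\,dm.
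$$
This is largest for $g_{n+1}=0$, when it equals $K(f_n,z)$.

For 4 it suffices to exchange two consecutive distinct nodes $\alpha=\alpha_j$ and
$\beta=\alpha_{j+1}$. By 3, only the terms $j$ and $j+1$ of the sum can change. Let
$h=f_{j-1}$, and let $h_\alpha$, $h_\beta$ be its first iterates for the nodes $\alpha$,
$\beta$. With $x=\rho(h(\alpha),h(\beta))$, (\ref{DIF}) reads
$$
K(h,\beta)-K(h_\alpha,\beta)=\log\frac{1-x^2}{1-x^2/\rho(\alpha,\beta)^2}.
$$
The right side is symmetric in $\alpha$ and $\beta$. Therefore
$K(h,\alpha)+K(h_\alpha,\beta)=K(h,\beta)+K(h_\beta,\alpha)$.
\end{proof}

By Property 1, $\kappa(f_n)$ bounds the error of $f^{(n+1)}$, whatever the last node is, in
the Poisson weighted hyperbolic sense used in \cite{BKLO}. The best that $n$ nodes can do
is
$$
\kappa^*_n(f)=\inf\{\kappa(f_n):\alpha_1,\dots,\alpha_n\in\D\}.
$$
For H\"older continuous functions the entropy also controls the uniform error, at the price
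of a logarithm. We write $\omega(x)=x\log(2+1/x)$, an increasing function with
$\omega(0)=0$.

\begin{prop} \label{HOLDER}
Let $f\in\frB_\infty$ be H\"older continuous on $\ol\D$. There is a constant $c_f$ such
that, for all nodes and all $n$,
$$
\rho_\infty(f,f^{(n+1)})\le c_f\,\omega\big(\kappa(f_n)^{1/2}\big).
$$
\end{prop}

\begin{proof}
Take a H\"older exponent $\beta<1/2$, and let $c$ denote constants which depend only on
$f$. Then
$$
K(f,z)\le c\int|t-z|^{2\beta}P_z(t)\,dm(t)\le c\,(1-|z|)^{2\beta}.
$$
By Proposition \ref{PROP-K}.2 the same bound holds for $h=f_n$. Fix $z$ and put
$g=(h-h(z))/(1-\ol{h(z)}h)$. We have
$$
\frac{(1-|z|^2)|h'(z)|}{1-|h(z)|^2}=\left|\frac g{\zeta_z}(z)\right|
\le\left(\int|g|^2P_z\,dm\right)^{1/2}\le K(h,z)^{1/2}.
$$
Integrating along radii, the hyperbolic distance ${\rm artanh}\,\rho$ from $h(0)$ to any
other value of $h$ is at most
$$
\int_0^1\min\{\kappa(h)^{1/2},c\,y^\beta\}\,\frac{dy}y\le c\,\omega(\kappa(h)^{1/2}).
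$$
The result follows from (\ref{ERR}), since $|f_{n+1}|=\rho(h,h(\alpha_{n+1}))$ on $\T$.
\end{proof}

\section{Hankel operators and optimal nodes in the mean} \label{HAN}

Let $P_+$ and $P_-=1-P_+$ be the orthogonal projections of $L^2(\T)$ onto $H^2$ and its
complement. For $\phi\in L^\infty$, the Hankel operator $H_\phi u=P_-(\phi u)$ acts on
$H^2$. It depends only on $\phi$ modulo $H^\infty$, and $\|H_\phi\|\le\|\phi\|_\infty$. If
$\vartheta$ is inner, $H_{\vartheta\phi}u=H_\phi(\vartheta u)$, so
$\|H_{\vartheta\phi}\|\le\|H_\phi\|$. We denote by $s_n(H)$ the distance from $H$ to the
operators of rank at most $n$. We will use three known theorems.

\begin{itemize}
\item {\it Kronecker} \cite[Chapter 1]{Pe}. If $\phi$ is rational without poles on $\T$,
the rank of $H_\phi$ is the number of poles of $\phi$ in $\D$, counted with multiplicity.
\item {\it Bonsall} \cite{Bon}. There is an absolute constant $A$ such that
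$\|H_\phi\|\le A\sup_{z\in\D}\|H_\phi k_z\|$, where
$k_z(t)=(1-|z|^2)^{1/2}/(1-\ol zt)$.
\item {\it Adamyan--Arov--Krein} \cite{AAK}, \cite[Chapter 4]{Pe}. The number $s_n(H_\phi)$
is the minimum of $\|H_{B\phi}\|$ over the Blaschke products $B$ of degree $n$. If $H_\phi$
is compact and $s_n^2>0$ is a simple eigenvalue of $H_\phi^*H_\phi$, the minimum is
attained at the inner factor of the eigenvector.
\end{itemize}

For $f\in\frB_{\log}$ let $a_f$ be the outer function with $|a_f|^2=1-|f|^2$ on $\T$ and
$a_f(0)>0$. We put
$$
\psi_f=\ol f\,\frac{a_f}{\ol{a_f}}, \qquad \Gamma_f=H_{\psi_f}.
$$
In terms of $\Gamma_f$, the algorithm becomes multiplication by a Blaschke product.

\begin{lem} \label{LIN}
Let $f\in\frB_{\log}$. Composing $f$ with an automorphism of $\D$ multiplies $\Gamma_f$ by
a unimodular constant. For all nodes,
$$
\Gamma_{f_n}=\lambda_nH_{B_n\psi_f}, \qquad \lambda_n\in\T.
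$$
\end{lem}

\begin{proof}
Write $a=a_f$. For $|c|\le1$, the relation $1-|f|^2=a\ol a$ gives
\begin{equation} \label{PSI}
\frac{\ol f+\ol c}{1+\ol cf}\,\frac a{\ol a}=\psi_f+\frac{\ol c\,a^2}{1+\ol cf}
\qquad\text{on }\T.
\end{equation}
Let $|c|<1$ and $g=(f+c)/(1+\ol cf)$. Then $a_g$ is a constant multiple of $a/(1+\ol cf)$,
so $\psi_g$ is a unimodular multiple of the left side of (\ref{PSI}). The last term of
(\ref{PSI}) is in $H^\infty$. This proves the first statement, rotations being trivial.
The second follows by induction, since $\psi_h=\vartheta\,\psi_{\vartheta h}$ for inner
$\vartheta$.
\end{proof}

The norm of $\Gamma_f$ is a measure of the mean oscillation of $f$.

\begin{lem} \label{OSC}
Let $f\in\frB_1$. Then
\begin{enumerate}
\item $\int\rho(f,f(z))^2P_z\,dm\le\|\Gamma_f\|^2$ for all $z\in\D$.
\item $A^{-2}\|\Gamma_f\|^2\le\kappa(f)\le-\log(1-\|\Gamma_f\|^2)$.
\item $\|H_{\ol f}\|\le2A\|\Gamma_f\|$.
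\end{enumerate}
\end{lem}

\begin{proof}
Fix $z$ and let $g=(f-f(z))/(1-\ol{f(z)}f)$. Then $g\in\frB_1$, so $u=k_z/a_g\in H^2$.
Since $g(z)=0$, the conjugate $g\ol{k_z}/a_g$ of $\psi_gu$ belongs to $\zeta_0H^2$. Thus
$\Gamma_gu=\psi_gu$, and
$$
\|u\|^2=X, \qquad \|\Gamma_gu\|^2=X-1, \qquad X=\int\frac{P_z\,dm}{1-|g|^2}.
$$
By Lemma \ref{LIN}, $1/X\ge1-\|\Gamma_f\|^2$. Jensen's inequality gives
$$
1-\int|g|^2P_z\,dm\ge\frac1X, \qquad K(f,z)\le\log X.
$$
This proves 1 and the upper bound in 2. Moreover,
$$
\|\Gamma_fk_z\|^2=\|\Gamma_gk_z\|^2\le\int|g|^2P_z\,dm\le K(f,z),
$$$$
\|H_{\ol f}k_z\|^2\le\int|f-f(z)|^2P_z\,dm\le4\int|g|^2P_z\,dm\le4\|\Gamma_f\|^2.
$$
The remaining statements follow from Bonsall's theorem.
\end{proof}

Next we compare $\Gamma_f$ with best rational approximation.

\begin{lem} \label{HS}
If $f\in\frB_\infty$, then $s_n(\Gamma_f)\le2E_n(f)$.
\end{lem}

\begin{proof}
Let $r=P/Q\in\frB_\infty$, where $P,Q$ are pol\-y\-no\-mi\-als of degree at most $n$ and
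$Q$ has no zeros in $\ol\D$. Let $\epsilon=\rho_\infty(f,r)$. By the Fej\'er--Riesz
theorem, $|Q|^2-|P|^2=|q|^2$ on $\T$ for a polynomial $q$ of degree at most $n$ without
zeros in $\ol\D$. The polynomial $p=Q-P$ has no zeros in $\ol\D$ either. Put
$$
D=\frac{a_f}{1-f}, \qquad \Delta=\frac pq\,D\in H^\infty.
$$
On $\T$, $|D|^2=P_f(1)$ and $|q/p|^2=P_r(1)$. Harnack's inequality for the positive
harmonic function $w\mapsto P_w(1)$ yields
$$
\frac{1-\epsilon}{1+\epsilon}\le|\Delta|^2\le\frac{1+\epsilon}{1-\epsilon}.
$$
With $\lambda=(1-\epsilon^2)/(1+\epsilon^2)$ we obtain, as in \cite{HS},
$$
\left|\frac\Delta{\ol\Delta}-\lambda\Delta^2\right|=\left|1-\lambda|\Delta|^2\right|
\le\frac{2\epsilon}{1+\epsilon^2},
$$
so that $\|H_{\Delta/\ol\Delta}\|\le2\epsilon$.

Formula (\ref{PSI}) with $c=-1$ shows that $\psi_f+D/\ol D\in H^\infty$. Let
$p^*=t^n\ol p$ and $q^*=t^n\ol q$ on $\T$. Both $B=q^*/q$ and $p^*/p$ are Blaschke products
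of degree $n$, and
$$
B\,\frac D{\ol D}=\frac{p^*}p\,\frac\Delta{\ol\Delta}.
$$
Hence $s_n(\Gamma_f)\le\|H_{B\psi_f}\|\le2\epsilon$.
\end{proof}

We will say that $\alpha_1,\dots,\alpha_n$ are {\it Hankel nodes} of order $n$ for $f$ if
$\|H_{B_n\psi_f}\|=s_n(\Gamma_f)$. They always exist. For a compact $\Gamma_f$ with a
simple singular value $s_n>0$, one can take the zeros in $\D$ of the corresponding singular
vector.

\begin{thm} \label{MEAN}
Let $f\in\frB_1$ and $s_n=s_n(\Gamma_f)$. Every choice of $n$ nodes gives
$\kappa(f_n)\ge A^{-2}s_n^2$. Suppose, on the other hand, that Hankel nodes of order $n$
appear among $\alpha_1,\dots,\alpha_N$. Then, for any $\alpha_{N+1}$,
$$
\kappa(f_N)\le-\log(1-s_n^2), \qquad
\int\rho(f,f^{(N+1)})^2P_{\alpha_{N+1}}\,dm\le s_n^2.
$$
In particular, if $f\in\frB_\infty$,
\begin{equation} \label{KE}
\kappa^*_n(f)\le-\log(1-s_n^2)\le\frac{4E_n(f)^2}{1-\|f\|_\infty^2}.
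\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{LIN}, $\|\Gamma_{f_n}\|\ge s_n$ for all nodes, while
$\|\Gamma_{f_N}\|\le s_n$ in the second situation. Apply Lemma \ref{OSC} to $f_n$ and
$f_N$, and use (\ref{ERR}). For (\ref{KE}) use Lemma \ref{HS} and
$s_n\le\|\psi_f\|_\infty=\|f\|_\infty$.
\end{proof}

For instance, $n$ Hankel nodes followed by the origin give an approximant of degree at most
$n$ with $\|\rho(f,f^{(n+1)})\|_{L^2}\le2E_n(f)$.

\section{Near-best Wall approximants} \label{NB}

Small mean oscillation does not imply a small uniform norm. We will close this gap by
choosing some additional nodes.

\subsection{A consequence of Borsuk's theorem}

Let $\cB_k$ be the set of Blaschke products of degree at most $k$, with arbitrary
unimodular constant factors. It is compact for the topology of uniform convergence in
compact subsets of $\D$. The first $k+1$ Taylor coefficients of the Schur functions fill a
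symmetric convex body in $\C^{k+1}$. By Schur's theorem \cite{Sc}, the coefficient map is a
bijection from $\cB_k$ onto the boundary of this body. Hence $\cB_k$ is homeomorphic to the
sphere $S^{2k+1}$, with $B\mapsto-B$ as the antipodal map. By Borsuk's theorem, every
continuous odd map $\cB_k\to\C^k$ has a zero (see also \cite{FM}).

\begin{lem} \label{BORSUK}
Let $k\ge1$, $\delta>0$ and $V\ge0$. Suppose that to each $B\in\cB_k$ there corresponds
$h_B\in H^2$ in such a way that
\begin{enumerate}
\item $h_{-B}=-h_B$.
\item $B\mapsto h_B$ is continuous for uniform convergence in compact subsets of $\D$.
\item Each $h_B$ differs a.e. on $\T$ by at most $\delta$ from a continuous function of
total variation at most $V$.
\end{enumerate}
Then $\|h_B\|_\infty\le3\delta+V/(2k)$ for some $B\in\cB_k$.
\end{lem}

\begin{proof}
Fix $s\in(0,1)$ and let $g_B(x)=h_B(se^{ix})$ for $0\le x\le2\pi$. Convolution with the
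Poisson kernel increases neither the uniform norm nor the total variation. So $g_B$ is
within $\delta$ of a function of variation at most $V$.

For a continuous function $g$ on $[0,2\pi]$, consider the truncated variation
$$
v(g,x)=\sup\sum_i\big(|g(b_i)-g(a_i)|-2\delta\big)_+,
$$
where the supremum is over the finite families
$0\le a_1<b_1\le a_2<b_2\le\dots\le x$. It is nondecreasing in $x$, and
\begin{equation} \label{TV}
v(g_B,2\pi)\le V, \qquad |g(y)-g(x)|\le2\delta+|v(g,y)-v(g,x)|.
\end{equation}

We claim that $v(g_B,x)$ is continuous in $(B,x)$. Indeed, $v(g_B,x)=v(g_{B,x},2\pi)$ with
$g_{B,x}(y)=g_B(\min\{x,y\})$. The functions $g_{B,x}$ depend continuously on $(B,x)$ in
the uniform norm, so they form an equicontinuous family. Hence the number of nonzero terms
in any of the sums above is bounded by some $M$ on this family. It follows that
$v(\cdot,2\pi)$ is Lipschitz there, with constant $2M$, which proves the claim.

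The function
$$
\tau_B(x)=v(g_B,x)+\frac{\delta x}{2\pi}
$$
is continuous in $(B,x)$ and strictly increasing in $x$. Also $\tau_B(0)=0$ and
$\tau_{-B}=\tau_B$. The points $x_j(B)$ defined by
$$
\tau_B(x_j(B))=\frac{2j-1}{2k}\,\tau_B(2\pi), \qquad j=1,\dots,k,
$$
are therefore continuous even functions of $B$. Thus
$$
B\longmapsto\big(g_B(x_1(B)),\dots,g_B(x_k(B))\big)
$$
is a continuous odd map $\cB_k\to\C^k$, and it vanishes at some $B=B^s$. For this $B$ and
any $x$, there is a $j$ with $|\tau_B(x)-\tau_B(x_j(B))|\le(V+\delta)/(2k)$. By (\ref{TV}),
$$
|g_B(x)|=|g_B(x)-g_B(x_j(B))|\le2\delta+\frac{V+\delta}{2k}\le3\delta+\frac V{2k}.
$$
So $|h_{B^s}|$ obeys this bound in $|z|\le s$. Any limit point of $B^s$ as $s\uparrow1$ has
the required property.
\end{proof}

The bound on the variation will come from the next lemma, an elementary part of the theory
of trace class Hankel operators \cite[Chapter 6]{Pe}.

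\begin{lem} \label{VAR}
If $\phi\in L^\infty$ and $H_\phi$ has finite rank $d$, then $P_-\phi$ is smooth on $\T$
and its total variation is at most $2\pi d\,\|H_\phi\|$.
\end{lem}

\begin{proof}
The singular value decomposition of the matrix of $H_\phi$ reads
$$
\hat\phi(-j-l)=\sum_{i=0}^{d-1}s_i\,x_{ij}\,y_{il}, \qquad j\ge0,\quad l\ge1,
$$
with unit vectors $(x_{ij})_j$ and $(y_{il})_l$. Multiplying by $z^{j+l}$ and summing,
$$
\sum_{\nu\ge1}\nu\,\hat\phi(-\nu)\,z^\nu=\sum_is_i\,X_i(z)\,Y_i(z),
$$
where $X_i$, $Y_i$ are unit vectors of $H^2$. The $H^1$ norm of the right side is at most
$\sum s_i\le d\,\|H_\phi\|$. Since $P_-\phi$ is rational with poles in $\D$, the left side
at $z=e^{-ix}$ is $i$ times the derivative of $P_-\phi(e^{ix})$.
\end{proof}

\subsection{The main theorem}

To apply Lemma \ref{BORSUK} we need the iterates to depend continuously on the Blaschke
product of the nodes, even when some nodes escape to $\T$. A classical formula from the
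theory of the Nehari problem \cite[Chapter 5]{Pe} provides this.

\begin{lem} \label{CONT}
Let $f\in\frB_\infty$. To each finite Blaschke product $B$ one can assign
$\varphi_B\in\frB_\infty$ with the following properties.
\begin{enumerate}
\item If $\alpha_1,\dots,\alpha_{N-1}$ are the zeros of $B$ and $\alpha_N=0$, then
$\varphi_B$ is a unimodular multiple of $\zeta_0f_N$, and
$\|\Gamma_{\varphi_B}\|=\|H_{B\psi_f}\|$.
\item $\varphi_{-B}=-\varphi_B$.
\item $B\mapsto\varphi_B$ is continuous on every $\cB_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=H_{B\psi_f}$, so that $\|H\|\le\|f\|_\infty<1$. Define
$$
u_B=(1-H^*H)^{-1}1, \qquad \varphi_B=\frac{\ol{Hu_B}}{u_B}.
$$
Property 2 is clear. With the nodes of 1, put
$$
g=\zeta_0f_N=\frac{f_{N-1}-\gamma_{N-1}}{1-\ol\gamma_{N-1}f_{N-1}}, \qquad a=a_g.
$$
By Lemma \ref{LIN}, $\Gamma_g=\lambda H$ with $\lambda\in\T$. Since $g(0)=0$ and
$1/a\in H^\infty$,
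$$
\Gamma_g\frac1a=\frac{\ol g}{\ol a}, \qquad
\Gamma_g^*\frac{\ol g}{\ol a}=P_+\frac{|g|^2}a=P_+\left(\frac1a-\ol a\right)=\frac1a-a(0).
$$
Therefore $u_B=1/(a(0)\,a)$ and $\varphi_B=\lambda g$. This proves 1, and shows that $u_B$
has no zeros in $\D$.

Suppose that $B^\nu\to B$ in $\cB_k$. Then $B^\nu\to B$ weakly in $H^2$, and so in norm,
because all these functions have norm one. Thus the operators $H_{B^\nu\psi_f}$ and their
adjoints converge strongly. Their norms are at most $\|f\|_\infty$, so the Neumann series
shows that the numerator and the denominator of $\varphi_{B^\nu}$ converge in $H^2$ to
those of $\varphi_B$. This proves 3.
\end{proof}

Now we can prove that Wall approximants are near-best. We allow some of the nodes to be
prescribed.

\begin{thm} \label{MAIN}
There is an absolute constant $C$ with the following property. Let $f\in\frB_\infty$,
$l,n\ge0$ and $k\ge1$. Take any nodes $\alpha_1,\dots,\alpha_l$, followed by Hankel nodes
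of order $n$ for $f$. One can append at most $k$ further nodes, and a last node
$\alpha_N=0$, so that
$$
\rho_\infty(f,f^{(N)})\le C\left(1+\frac{l+n}k\right)E_n(f).
$$
The degree of $f^{(N)}$ is at most $l+n+k$. In particular, (\ref{WE}) holds.
\end{thm}

\begin{proof}
Let $\Theta=B_{l+n}$ be the Blaschke product of the nodes already fixed, and put
$$
h_B=\varphi_{\Theta B}, \qquad B\in\cB_k.
$$
By (\ref{ERR}) and Lemma \ref{CONT}, $\|h_B\|_\infty$ is the error
$\rho_\infty(f,f^{(N)})$ obtained by appending the zeros of $B$ and the origin. The same
lemma gives hypotheses 1 and 2 of Lemma \ref{BORSUK}. The function
$B\mapsto\|h_B\|_\infty$ is lower semicontinuous on the compact set $\cB_k$, so it has a
minimum. It suffices to bound this minimum by $C(1+(l+n)/k)\,\epsilon$ for every
$\epsilon>E_n(f)$.

Fix such an $\epsilon$ and a rational $r\in\frB_\infty$ with $\deg r\le n$ and
$\rho_\infty(f,r)\le\epsilon$. Let $B\in\cB_k$. Since $\Theta B$ contains the Hankel nodes,
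Lemmas \ref{CONT} and \ref{HS} give $\|\Gamma_{h_B}\|\le s_n(\Gamma_f)\le2\epsilon$. By
Lemma \ref{OSC}.3,
\begin{equation} \label{BMO}
\|H_{\ol{h_B}}\|\le4A\epsilon.
\end{equation}

We now apply to $r$ the transformations that the algorithm applies to $f$. With the nodes
determined by $\Theta B$ and the parameters $\gamma_j$ of $f$, define
$$
r_0=r, \qquad r_{j+1}=\frac1{\zeta_{j+1}}\,\frac{r_j-\gamma_j}{1-\ol\gamma_jr_j}.
$$
These rational functions may have poles in $\D$. On $\T$, however, $|r_j|<1$ and
$\rho(r_j,f_j)=\rho(r,f)$. Write $h_B=\lambda\zeta_0f_N$ and put $R=\lambda\zeta_0r_N$.
Each step raises the degree by at most one, and the factor $\zeta_0$ cancels the last
division. Hence
$$
\deg R\le d=2n+l+k, \qquad |R-h_B|\le2\epsilon \quad\text{a.e. on }\T.
$$
Since $h_B$ is analytic, $\|H_R\|\le2\epsilon$. By (\ref{BMO}),
$\|H_{\ol R}\|\le(4A+2)\epsilon$. The ranks of $H_R$ and $H_{\ol R}$ count the poles of $R$
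inside and outside $\T$, including infinity, so their sum is at most $d$. On $\T$ the
function $R$ differs by a constant from $P_-R+\ol{P_-\ol R}$. Lemma \ref{VAR} shows that
its total variation is at most
$$
V=2\pi(4A+2)\,d\,\epsilon.
$$

Hypothesis 3 of Lemma \ref{BORSUK} therefore holds with this $V$ and $\delta=2\epsilon$.
For some $B\in\cB_k$ we get
$$
\|h_B\|_\infty\le6\epsilon+\pi(4A+2)\,\frac{2n+l+k}k\,\epsilon.
$$
This is the required bound, with $C=6+2\pi(4A+2)$.
\end{proof}

To pass to the usual norm, let $e_n(f)$ be the distance in $H^\infty$ from $f$ to the
rational functions of degree at most $n$. From
$$
\frac{|a-b|}2\le\rho(a,b)\le\frac{|a-b|}{1-|a|}, \qquad a,b\in\D,
$$
and $E_n\le1$, we get
\begin{equation} \label{EUC}
\frac{e_n(f)}2\le E_n(f)\le\frac{e_n(f)}{1-\|f\|_\infty}.
\end{equation}
Taking $k=n$ and $k=1$ in (\ref{WE}) gives the following.

\begin{cor} \label{RATES}
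Let $f\in\frB_\infty$.
\begin{enumerate}
\item For each $n\ge1$, some Wall approximant $f^{(N)}$ of degree at most $2n$ satisfies
$$
\|f-f^{(N)}\|_\infty\le\frac{4C}{1-\|f\|_\infty}\,e_n(f).
$$
\item For every $b>0$, the sequences $n^{-b}\log W_n(f)$ and $n^{-b}\log e_n(f)$ have the
same upper limit and the same lower limit.
\end{enumerate}
\end{cor}

So far the nodes depend on $n$. Because Theorem \ref{MAIN} admits prescribed nodes, a
single continued fraction can serve for all degrees. Let $\mu$ be the probability measure
on $\T$ with Schur function $f$, so that $\mu'(t)=(1-|f(t)|^2)/|1-tf(t)|^2$. Let $\Phi_n$
be its orthonormal rational functions for the given nodes.

\begin{cor} \label{SEQ}
For every $f\in\frB_\infty$ there are an infinite sequence of nodes and indices $N_j$, with
$2^j<N_j\le5\cdot2^j$, such that
\begin{enumerate}
\item $\rho_\infty(f,f^{(N_j)})\le5CE_{2^j}(f)$ for all $j\ge0$.
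\item $\int\rho(f,f^{(N+1)})^2P_{\alpha_{N+1}}dm\le4E_{\lfloor N/10\rfloor}(f)^2$ for all
$N\ge5$.
\item If $f$ is H\"older continuous,
$\rho_\infty(f,f^{(N+1)})=O\big(\omega(E_{\lfloor N/10\rfloor}(f))\big)$ as $N\to\infty$.
\item If $f$ is continuous on $\ol\D$, then
$\big\||\Phi_{N_j}|^2\mu'-1\big\|_\infty=O(E_{2^j}(f))$, which tends to zero.
\end{enumerate}
\end{cor}

\begin{proof}
Put $N_{-1}=0$ and apply Theorem \ref{MAIN} successively, with $l=N_{j-1}$ and $n=k=2^j$.
Then $2^j<N_j\le N_{j-1}+2^{j+1}+1$. By induction $N_j\le5\cdot2^j$, which gives 1.

If $5\cdot2^j\le N<10\cdot2^j$, the first $N$ nodes contain Hankel nodes of order
$2^j>N/10$. So 2 and 3 follow from Theorem \ref{MEAN}, Lemma \ref{HS} and Proposition
\ref{HOLDER}.

Finally, Khrushchev's formula in the form of \cite[Theorem 4.1]{NV} states that, a.e. on
$\T$,
$$
\frac{|\Phi_N|^2\mu'}{P_{\alpha_N}}=\frac{1-|f_N|^2}{|1-\beta_Nf_N|^2},
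$$
where $\beta_N$ is a finite Blaschke product. Since $\alpha_{N_j}=0$, Property 4 follows
from 1 and (\ref{ERR}).
\end{proof}

\begin{rem}
The argument also gives a linear result. Let $f\in H^\infty$, let $r\in H^\infty$ be
rational of degree at most $n$, and let $k\ge1$. There is a Blaschke product $\vartheta$ of
degree at most $n+k+1$ such that the orthogonal projection $\Pi_\vartheta$ onto
$H^2\ominus\vartheta H^2$ satisfies
$$
\|f-\Pi_\vartheta f\|_\infty\le C\left(1+\frac nk\right)\|f-r\|_\infty.
$$
Indeed, choose $\Theta$ of degree $n+1$ with $r\perp\Theta H^2$, and put $g=f-r$. For
$\vartheta=\Theta B$ with $B\in\cB_k$, the error has the same modulus on $\T$ as
$h_B=P_+(\ol\vartheta g)$. This function is odd and continuous in $B$, and it lies within
$\|g\|_\infty$ of $-P_-(\ol\vartheta g)$. The operator $H_{\ol\vartheta g}$ has rank at
most $n+k+1$ and norm at most $\|g\|_\infty$. Lemmas \ref{VAR} and \ref{BORSUK} then apply.
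\end{rem}

\section{Greedy nodes} \label{GR}

Hankel nodes require a singular vector, and they are produced in blocks. A simpler rule is
to place each node where the entropy of the current iterate is largest, or nearly so. Given
$\theta\in(0,1]$, we say that a sequence of nodes is {\it $\theta$-greedy} for $f$ if
$$
K(f_n,\alpha_{n+1})\ge\theta\,\kappa(f_n), \qquad n\ge0.
$$
Such sequences exist whenever $\kappa(f)<\infty$ and $\theta<1$. By (\ref{K2}), each step
needs only $f_n$ and one Poisson integral. The next theorem compares this rule with the
best possible nodes.

\begin{thm} \label{GREEDY}
Let $f\in\frB_{\log}$ with $\kappa(f)<\infty$, and let the nodes be $\theta$-greedy. Then,
for all $n,l\ge0$ and $L\ge1$,
$$
\kappa(f_{n+L})\le\frac l{\theta L}\,\kappa(f_n)+\frac{\kappa^*_l(f)}\theta.
$$
\end{thm}

\begin{proof}
Let $G=(\alpha_1,\dots,\alpha_n)$ and $G'=(\alpha_{n+1},\dots,\alpha_{n+L})$. Let $\Lambda$
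be any list of $l$ nodes and $f_\Lambda$ the $l$-th iterate of $f$ for these nodes. We use
the function $I$ of Proposition \ref{PROP-K}. The greedy condition and Property 2 of that
proposition give
$$
I(G,G')\ge I(G)+\theta L\,\kappa(f_{n+L}).
$$
On the other hand, the terms of $I$ are nonnegative and $I$ is symmetric, so
$$
I(G,G')\le I(G,G',\Lambda)=I(G,\Lambda,G').
$$
In the last sum, each of the $l$ terms coming from $\Lambda$ is the entropy of an iterate
whose nodes include $G$. It is therefore at most $\kappa(f_n)$. Each of the $L$ terms
coming from $G'$ is the entropy of an iterate whose nodes include $\Lambda$. By Properties
2 and 3, it is at most $\kappa(f_\Lambda)$. Hence
$$
\theta L\,\kappa(f_{n+L})\le l\,\kappa(f_n)+L\,\kappa(f_\Lambda).
$$
It remains to take the infimum over $\Lambda$.
\end{proof}

\begin{cor} \label{GREEDY2}
Under the hypotheses of Theorem \ref{GREEDY}, the following hold for $j,l\ge1$ and $s>0$.
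\begin{enumerate}
\item $\kappa(f_n)\le e^{-j}\kappa(f)+2\kappa^*_l(f)/\theta$ whenever
$n\ge j\lceil el/\theta\rceil$.
\item If $\kappa^*_n(f)=O(n^{-2s})$, then $\kappa(f_n)=O(n^{-2s})$.
\item If $f\in\frB_\infty$ is H\"older continuous and $e_n(f)=O(n^{-s})$, then
$$
\|f-f^{(n)}\|_\infty=O(n^{-s}\log n).
$$
\end{enumerate}
\end{cor}

\begin{proof}
For 1, apply the theorem $j$ times with $L=\lceil el/\theta\rceil$. For 2, take $L=n$ and
$l=\lfloor2^{-2s-1}\theta n\rfloor$. For large $n$, the numbers $x_n=n^{2s}\kappa(f_n)$
satisfy $x_{2n}\le x_n/2+c$ with a constant $c$. They are thus bounded along the powers of
two, and hence for all $n$, because $\kappa(f_n)$ is nonincreasing. Property 3 follows from
2, (\ref{KE}), (\ref{EUC}) and Proposition \ref{HOLDER}.
\end{proof}

\section{Functions with a gap} \label{GAP}

The constant in Corollary \ref{RATES} depends on $\|f\|_\infty$, while that of Theorem
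\ref{MAIN} does not. One might hope for a Euclidean estimate covering all Schur functions.
There is none. The obstruction appears when the measure of $f$ has a gap in its support.

\begin{prop} \label{NOGO}
Suppose that $f\in\frB$ is not inner, and that it extends analytically across an arc of
$\T$ on which $|f|=1$. Then there is $c>0$ such that $\|f-f^{(N)}\|_{L^2}\ge c$ for all $N$
and all nodes.
\end{prop}

\begin{proof}
Fix a closed subarc $\{e^{ix}:x_1\le x\le x_2\}$ with $x_1<x_2$. Every iterate $f_j$ is
analytic and unimodular there. Let $u_j(x)$ be a continuous argument of $f_j(e^{ix})$.

The argument of $\zeta_j(e^{ix})$ increases with $x$. An automorphism of $\D$ acts on
arguments by an increasing map which commutes with translation by $2\pi$. Composing the
inverse steps of (\ref{NP}), we find that $u_0(x)=F_x(u_N(x))$, where $F_x(y)$ increases in
both $x$ and $y$, and $F_x(y+2\pi)=F_x(y)+2\pi$. If $u_N(x_2)\ge u_N(x_1)+2\pi\nu$ for an
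integer $\nu$, it follows that $u_0(x_2)\ge u_0(x_1)+2\pi\nu$. Consequently
\begin{equation} \label{WIND}
u_N(x_2)-u_N(x_1)\le u_0(x_2)-u_0(x_1)+2\pi.
\end{equation}

On the other hand, subharmonicity gives, for $0<s<1$,
$$
\log|f_N(se^{ix})|\le\frac{1-s}{1+s}\int\log|f_N|\,dm.
$$
Dividing by $1-s$, letting $s\uparrow1$ and using the Cauchy--Riemann equations, we obtain
$$
u_N'(x)\ge-\frac12\int\log|f_N|\,dm, \qquad x_1\le x\le x_2.
$$
Together with (\ref{WIND}), this bounds $\int\log|f_N|\,dm$ from below, independently of
$N$ and of the nodes.

Suppose now that some Wall approximants, taken for arbitrary sets of nodes, converge to $f$
in $L^2$. By (\ref{ERR}), the corresponding iterates tend to zero in measure on the set
$\{|f|<1\}\subset\T$, which has positive measure. Then $\int\log|f_N|\,dm\to-\infty$, a
contradiction.
\end{proof}

For example, let $f$ map $\D$ conformally onto the half disk $\{w\in\D:{\rm Im}\,w>0\}$. It
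is continuous on $\ol\D$, so $e_n(f)\to0$. Yet its Wall approximants stay at a positive
distance from it, whatever the nodes are.

The results above leave the following problems open.

\begin{enumerate}
\item Does $W_n(f)\le CE_n(f)$ hold with an absolute constant, that is, without additional
nodes?
\item Can the nodes be chosen so that the uniform estimate of Corollary \ref{SEQ}.1 holds
for every index, and not only along a subsequence with bounded ratios?
\item Does a rule which picks one node at a time attain the root-exponential and geometric
rates? Corollary \ref{GREEDY2}.1 loses a logarithm of the error in the number of nodes.
\end{enumerate}

\end{document}
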